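\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{jkp}{Theorem (J\"ager--Kwakkel--Passeggi)}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teor}[lema]{Theorem}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inte}{int}
\newcommand{\Ap}{\mathsf{a}_{\mathrm{p}}}
\newcommand{\Aw}{\mathsf{a}_{\mathrm{w}}}
\newcommand{\Bp}{\mathsf{b}_{\mathrm{p}}}
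\newcommand{\Bw}{\mathsf{b}_{\mathrm{w}}}
\newcommand{\Up}{\mathsf{u}_{\mathrm{p}}}
\newcommand{\Uw}{\mathsf{u}_{\mathrm{w}}}

\title[Complements of minimal sets on the torus]{An exact classification of the complements of minimal sets on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"ager, Kwakkel and Passeggi divided the minimal sets of torus homeomorphisms into three types, according to their complementary domains. We sharpen this to a necessary and sufficient condition: we determine exactly how many orbits of periodic and of wandering essential annuli, bounded disks and unbounded disks can occur together. The answer is the same for $C^\infty$ diffeomorphisms as for homeomorphisms. We also give the exact list for the homotopy class of the identity, of each Dehn twist and of each Anosov map.

This settles two problems of these authors. Unbounded disks can coexist with essential annuli. In a Dehn twist class, a minimal set whose complement consists of disks can have wandering unbounded disks, but no periodic ones. As a further application, we obtain a smooth diffeomorphism of the sphere with a Lakes of Wada continuum as a minimal set.
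\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

On the circle, the description of minimal sets has two halves. A minimal set is finite, a Cantor set or the whole circle. Conversely, the gaps of a minimal Cantor set can form any finite or countable number of orbits, although by Denjoy's theorem there are no such sets for $C^2$ diffeomorphisms. On surfaces, much is known about the first half. Locally connected minimal sets were classified in \cite{BNW}, minimal continua in the sphere were studied in \cite{MN}, and minimal sets of non-resonant torus homeomorphisms in \cite{Kw}. J\"ager, Kwakkel and Passeggi \cite{JKP} then treated all torus homeomorphisms, and Passeggi and Xavier \cite{PX} the closed oriented surfaces of higher genus. For recent work on the number of minimal sets, see \cite{Liu}. The second half has been approached through individual examples. Our aim is to complete it on the torus, both topologically and smoothly.

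Let $\T^2=\R^2/\Z^2$. A \emph{disk} is an open set homeomorphic to $\R^2$, and it is \emph{bounded} if its lifts to $\R^2$ are bounded. An open set homeomorphic to $\A=\T^1\times\R$ is an \emph{essential annulus} if it contains a loop which is not contractible in $\T^2$. A domain is \emph{doubly essential} if it contains two loops with linearly independent homology classes. If $\M$ is a minimal set of a homeomorphism $f$, then $f$ permutes the components of $\M^c=\T^2\setminus\M$. A component is \emph{wandering} if it is not periodic. We start from the following part of \cite[Theorem 1]{JKP}.

\begin{jkp}
Let $\M\neq\T^2$ be a minimal set of a torus homeomorphism. Then $\M$ has one of three types.
\begin{itemize}
\item[(1)] All components of $\M^c$ are disks, and the bounded ones are wandering.
\item[(2)] Some components are essential annuli, either all periodic or all wandering. The others are wandering disks.
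\item[(3)] One component is doubly essential. The others are bounded disks.
\end{itemize}
\end{jkp}

The theorem does not say which of these configurations exist. For instance, \cite[Problem 1(i)]{JKP} asks whether an unbounded disk can appear in type 2 at all. To state a complete answer, let $\mathsf e$ be the number of doubly essential components of $\M^c$. Let $\Ap,\Bp,\Up$ be the numbers of $f$-orbits of periodic components which are essential annuli, bounded disks and unbounded disks, respectively. Let $\Aw,\Bw,\Uw$ be the corresponding numbers for wandering components. These seven numbers lie in $\Nbar=\{0,1,2,\dots,\infty\}$ and form the \emph{profile} of $\M$. The profile is zero only if $\M=\T^2$.

\begin{teo}[Exact Classification Theorem]\label{t.main}
For a non-zero vector in $\Nbar^{\,7}$, the following are equivalent.
\begin{itemize}
\item[(a)] It is the profile of a minimal set of a homeomorphism of $\T^2$.
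\item[(b)] It is the profile of a minimal set of a $C^\infty$ diffeomorphism of $\T^2$.
\item[(c)] It belongs to a row of the following table, in which the stars denote arbitrary and independent elements of $\Nbar$.
\end{itemize}
\[
\begin{array}{c|ccccccc}
 & \mathsf e & \Ap & \Aw & \Bp & \Up & \Bw & \Uw\\ \hline
\mathrm{1a} & 0&0&0&0&0&*&*\\
\mathrm{1b} & 0&0&0&0&\geq 1&*&*\\
\mathrm{2a} & 0&1&0&0&0&*&*\\
\mathrm{2b} & 0&2&0&0&0&*&*\\
\mathrm{2c} & 0&0&\geq 1&0&0&*&*\\
3 & 1&0&0&\leq 1&0&*&0
\end{array}
\]
\end{teo}

Thus, unlike on the circle, smoothness excludes no profile. The implication (a)$\Rightarrow$(c) adds two bounds to the theorem of \cite{JKP}. Most of our work goes into (c)$\Rightarrow$(b).

Every torus homeomorphism has an iterate homotopic to the identity, to a Dehn twist or to an Anosov automorphism. Here a \emph{Dehn twist} is an automorphism linearly conjugate to $(x,y)\mapsto(x+ky,y)$ with $k\neq0$. The list can be determined in each of these classes.

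\begin{teo}[Exact Classification Theorem, by homotopy class]\label{t.classes}
The non-zero profiles which occur in a given homotopy class are precisely those of
\begin{itemize}
\item[(i)] rows \textup{1a, 1b, 2a, 2c, 3}, for the class of the identity;
\item[(ii)] rows \textup{1a, 2a, 2c, 3}, for the class of any Dehn twist;
\item[(iii)] row \textup{3}, for the class of any Anosov automorphism.
\end{itemize}
Each of them is realised by a $C^\infty$ diffeomorphism in that class.
\end{teo}

The restriction in (iii) is \cite[Corollary 2]{JKP}. Problem 3 of that paper asks whether, in a Dehn twist class, a type 1 minimal set can have periodic or wandering unbounded disks. This problem and Problem 1(i) are answered by reading off the table.

\begin{cor}
Minimal sets of type 2 can have unbounded complementary disks, both when the annuli are periodic and when they are wandering. In every Dehn twist class there is a type 1 minimal set with wandering unbounded disks, and there is none with a periodic disk.
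\end{cor}

The examples in row 2a are supported in an annulus, so they can be moved to other surfaces.

\begin{cor}\label{c.wada}
There is an orientation-preserving $C^\infty$ diffeomorphism of the sphere with a minimal continuum which has infinitely many complementary domains and is the boundary of each of them.
\end{cor}

By \cite{MN}, a finite number of domains greater than two is impossible. By \cite{KLT}, no such example is non-wandering.

Among earlier examples, Kwakkel \cite{Kw} realised all three types by homeomorphisms homotopic to the identity, and Matsumoto and Nakayama \cite{MN} found a minimal continuum of a sphere homeomorphism with a wandering complementary domain. In higher regularity, the closest results are McSwiggen's $C^{3-\eps}$ torus diffeomorphisms with wandering disks \cite{McS} and the smooth wandering domains of Bonatti, Gambaudo, Lion and Tresser \cite{BGLT}. As in \cite{BGLT}, we keep domains wandering through infinitely many renormalisations, and we pass to the limit in the manner of Anosov and Katok \cite{AK}. The analytic idea that makes each step possible is due to Berger, Gourmelon and Helfter \cite{BGH}: in dimension two, a map close to the identity can have a prescribed return map. We include a proof of the version that we need.

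Section~\ref{s.tools} develops the renormalisation step. Theorem~\ref{t.main} is proved in Section~\ref{s.class}. Section~\ref{s.special} deals with Dehn twists and contains the proofs of Theorem~\ref{t.classes} and Corollary~\ref{c.wada}. Section~\ref{s.problems} lists some questions that are not treated here.

\section{Renormalisation Constructions}\label{s.tools}

\subsection{Notation}
Smooth means $C^\infty$, and convergence of maps means $C^\infty$ convergence on compact sets. Compact subsurfaces \emph{converge} if they are the images of embeddings which converge in $C^1$ to an embedding. If $P_n\to P$, then $P_n$ is eventually contained in any given neighbourhood of $P$, and $\inte P_n$ eventually contains any given compact subset of $\inte P$.

Throughout, $Y$ is $\T^1$ or a compact interval, and $Z=\R\times Y$. We put
\[
\tau_s(x,y)=(x+s,y),\qquad \tau=\tau_1,\qquad S_\eps(x,y)=(x/\eps,y).
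\]
The words left and right refer to the coordinate $x$. Let $\Dc$ be the group of smooth diffeomorphisms of $Z$ which commute with $\tau$.

The flow of a vector field $w$ is written $w^s$. A smooth field $w$ on $Y$ or $\R$, compactly supported in the interior, is \emph{dilatable} if there is another such field $\delta$ with
\begin{equation}\label{e.dil}
\delta^c\circ w^s=w^{e^cs}\circ\delta^c\qquad(c,s\in\R).
\end{equation}
For every compact interval $I$ there is a dilatable field which is positive on $\inte I$ and zero elsewhere. This is the familiar flattening trick of Muller and Tsuboi. Take an increasing diffeomorphism $h:\inte I\to\R$ with $|h|=\exp(e^{1/d})$ near the endpoints, where $d$ is the distance to $\partial I$. Translations and dilations of $\R$ pull back to the flows of $w=1/h'$ and $\delta=h/h'$. Both fields are flat at the endpoints, where $|\delta|=d^2e^{-1/d}$ and $w=|\delta|\exp(-e^{1/d})$. We can also arrange $w=1$ near a given interior point.

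Let $\Gc\subset\Dc$ be the group generated by the \emph{horizontal} and \emph{vertical shears}
\[
(x,y)\mapsto(x+v(y),y),\qquad (x,y)\mapsto\bigl(x,w^{u(x)}(y)\bigr),
\]
where $v$ is smooth, $u$ is smooth and $1$-periodic, and $w$ is dilatable on $Y$. The inverse of a shear is a shear.

\begin{lema}\label{l.group}
The following maps belong to $\Gc$.
\begin{itemize}
\item[(a)] $(x,y)\mapsto(w^{u(y)}(x),y)$, where $u$ is smooth with compact support in $\inte Y$, and $w$ is the $1$-periodic extension of a dilatable field supported in an interval $I$ of length less than $1$.
\item[(b)] $(x,y)\mapsto(x,y+u(x))$, where $Y=\T^1$ and $u:\R\to\R$ is smooth and $1$-periodic.
\end{itemize}
\end{lema}

\begin{proof}
(a) Fix $y_0\in\inte Y$, and centre the coordinates at the midpoint of $I$ and at $y_0$. Take a dilatable field on $Y$ equal to $1$ near $0$. For small $\lambda>0$ it gives a vertical shear $V$ with $V(x,y)=(x,y+\lambda x)$ for $x\in I$ and $|y|\leq\lambda$. Let $U$ be a horizontal shear with $U(x,y)=(x-y/\lambda,y)$ for $|y|\leq\lambda$. Then $E=VUV$ maps the rectangle $I\times\lambda I$ onto itself by $(x,y)\mapsto(-y/\lambda,\lambda x)$.

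Suppose that $u$ is supported in $\lambda I$. The conjugate of our map by $E$ is then supported in the $\tau$-translates of this rectangle, and on the rectangle it equals
\[
(x,y)\mapsto\bigl(x,\lambda\,w^{u(-\lambda x)}(y/\lambda)\bigr).
\]
This is a vertical shear. Adding functions $u$ composes the corresponding maps, so a partition of unity gives the general case.

(b) Identify $\T^1$ with the projective line, so that translations come from rotation matrices. The upper and lower unipotent flows are dilatable by means of the diagonal flow. For $|\theta|<\pi$ we have
\[
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
=\begin{pmatrix}1&-\tan\frac\theta2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sin\theta&1\end{pmatrix}
\begin{pmatrix}1&-\tan\frac\theta2\\0&1\end{pmatrix}.
\]
This proves the claim for $u/n$ with $n$ large. Now take the $n$-th power.
\end{proof}

\subsection{Plugs}
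The next lemma is a variant of a special case of the plugin theorem of \cite{BGH}. The concatenation of plugs and the use of \eqref{e.dil} both come from that paper. It matters for us that $\eps_0$ does not depend on $E$.

\begin{lema}\label{l.plug}
Let $L$ be a compact interval and $\Uc$ a neighbourhood of $\id_Z$ in the uniform $C^\infty$ topology. There is $\eps_0>0$ such that for all $\eps\in(0,\eps_0)$ and all $E\in\Gc$ there are $n\in\Z$ and a diffeomorphism $H$ of $Z$ with the following properties.
\begin{itemize}
\item[(i)] $H=S_\eps$ to the left of $L$, and $H=\tau^nES_\eps$ to the right of $L$.
\item[(ii)] $H^{-1}\tau H$ belongs to $\Uc$ and equals $\tau_\eps$ outside $L\times Y$.
\end{itemize}
\end{lema}

\begin{proof}
We may assume that $\Uc$ is a ball for a $C^r$ norm. Fix a smooth $\beta:\R\to[0,1]$, supported in $\inte L$ and equal to $1$ on an interval $L_0$. For $0<\eta\leq\eps$ put $b=\eps(1-\beta)+\eta\beta$. Let $t$ be the primitive of $1/b$ which equals $x/\eps$ to the left of $L$. To the right of $L$ we have $t(x)=x/\eps+n(\eta)$, where $n(\eta)$ is continuous and tends to infinity as $\eta\to0$. Below, $\eta$ tends to zero through values for which $n=n(\eta)$ is an integer.

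Put $Q(x,y)=(t(x),y)$. Then $P_0=Q^{-1}\tau Q$ is the time-one map of $b\,\partial_x$, so its $C^r$ distance to the identity is $O(\eps)$, uniformly in $\eta$. Choose $\eps_0$ so that $P_0\in\Uc$, and so that $P_0=\tau_\eps$ outside $L\times Y$.

Now fix $\eps$ and write $E=E_1\cdots E_l$ as a product of shears. The maps $\hat E_j=Q^{-1}E_jQ$ commute with $P_0$. Choose disjoint compact intervals $L_1,\dots,L_l$ in $\inte L_0$, from left to right. We construct diffeomorphisms $H_j$, equal to the identity to the left of $L_j$ and to $\hat E_j$ to its right, such that $P_j=H_j^{-1}P_0H_j$ tends to the identity on $L_j\times Y$ as $\eta\to0$. Note that $P_0=\tau_\eta$ near $L_j\times Y$. Let $\chi$ be a smooth function going from $0$ to $1$, with $\chi'$ supported in $\inte L_j$.

If $E_j(x,y)=(x+v(y),y)$, put $H_j(x,y)=(x+\eta\chi(x)v(y),y)$ on $L_j\times Y$. Then $H_j$, and hence $P_j$, tends to the identity near this strip.

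If $E_j(x,y)=(x,w^{u(x)}(y))$, take $\delta$ as in \eqref{e.dil}. Let $\kappa$ be smooth, supported in $\inte L_j$, and equal to $1$ near the support of $\chi'$. Put $c=\eta^{-1/2}\kappa$ and
\[
H_j(x,y)=\bigl(x,\;w^{\chi(x)u(t(x))}\circ\delta^{c(x)}(y)\bigr).
\]
On $L_j$ we have $t(x+\eta)=t(x)+1$, so \eqref{e.dil} gives
\begin{gather*}
P_j(x,y)=\bigl(x+\eta,\;w^{s(x)}\circ\delta^{c(x)-c(x+\eta)}(y)\bigr),\\
s(x)=e^{-c(x+\eta)}\bigl(\chi(x)-\chi(x+\eta)\bigr)u(t(x)).
\end{gather*}
The $C^r$ norm of $c(x)-c(x+\eta)$ is $O(\eta^{1/2})$. On the support of $s$ we have $c(x+\eta)=\eta^{-1/2}$, so the $C^r$ norm of $s$ is $O(\eta^{-r}\exp(-\eta^{-1/2}))$. Both tend to zero, as required.

Let $H=QH_1\cdots H_l$, with $\eta$ small. Each $P_j$ equals $P_0$ outside $L_j\times Y$. By induction on the number of factors, $H^{-1}\tau H$ equals $P_j$ on $L_j\times Y$ for each $j$, and $P_0$ elsewhere. This gives (ii). The maps $\hat E_j$ change $t$ by a bounded amount, whereas $t(\max L_0)-t(\max L_l)\to\infty$. Hence, to the right of $L$, we have $H=Q\hat E_1\cdots\hat E_l=EQ=\tau^nES_\eps$. This gives (i).
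\end{proof}

\subsection{Renormalisation of models}
Let $I_0,\dots,I_l$, $l\geq1$, be compact intervals which project to pairwise disjoint proper arcs of $\R/\Z$. A \emph{model} is a map $g\in\Dc$ with
\begin{align*}
g(x,y)&=\bigl(w_i^{u_i(y)}(x),y\bigr)&&\text{on }I_i\times Y,\quad 1\leq i\leq l,\\
g(x,y)&=(x,y+\rho(x))&&\text{on }I_0\times Y,
\end{align*}
which is the identity outside the $\tau$-translates of these strips. The data are as follows.
\begin{itemize}
\item $w_i$ is a dilatable field on $\R$, positive on $\inte I_i$ and zero elsewhere.
\item $u_i\geq0$ is smooth and $\{u_i>0\}=\inte J_i$. Here $J_i$ is a compact proper arc in $\inte Y$, or $J_i=Y=\T^1$.
\item $\rho:\R\to\T^1$ is smooth and zero outside $I_0$. Its \emph{degree} is the integer $\int\rho'$. We put $J_0=Y$. If $Y$ is an interval, then $I_0$, $J_0$ and $\rho$ are omitted.
\end{itemize}
The $\tau$-translates of the sets $I_i\times J_i$ are the \emph{boxes}. Their complement in $\inte Z$ is the \emph{gate}. The components of $\R\setminus\bigcup_i(I_i+\Z)$ are the \emph{gaps}.

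Put $c_i=2^{-i-3}$. A model is always equipped with \emph{cores}
\[
K_i=\bigl\{\bigl(w_i^{su_i(y)}(x_i),y\bigr):|s|\leq c_i,\ y\in X_i\bigr\},\qquad1\leq i\leq l,
\]
where $x_i\in\inte I_i$, and $X_i$ is a compact arc in $\inte J_i$, except that $X_i=\T^1$ if $J_i=\T^1$. So a core is a closed disk or a closed annulus. Since $2c_i<1$, the sets $\tau^pg^q(K_i)$ are pairwise disjoint as $(p,q,i)$ varies.

The following proposition perturbs a model so that all orbits pass through the gate, in such a way that the renormalised map is again a model with almost the same cores.

\begin{prop}\label{p.ren}
Let $g$ be a model, $L$ a compact interval in a gap, and $z\in Z$. There are a model $g'$ with cores $K_1',\dots,K_l'$, maps $g_n\to g$ in $\Dc$, integers $r_n$, and diffeomorphisms $\Phi_n$ of $Z$ preserving each end, such that:
\begin{itemize}
\item[(i)] $\Phi_ng_n\Phi_n^{-1}=\tau$ and $\Phi_n\tau\Phi_n^{-1}=\tau^{r_n}g'$;
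\item[(ii)] for each $i$ there are integers $k,k_n$ with $\Phi_n^{-1}(\tau^{k_n}K_i')\to\tau^kK_i$;
\item[(iii)] $g_n=\tau_{\eps_n}$ on $L\times Y$, where $\eps_n>0$ and $\eps_n\to0$;
\item[(iv)] if $z$ lies in the interior of a box, but in none of the sets $\tau^pg^q(K_i)$, then $\Phi_n(z)$ lies in the gate of $g'$.
\end{itemize}
\end{prop}

\begin{proof}
After integer translations, the intervals $I_i$ lie in an interval of length less than $1$, with $I_0$ rightmost if it is present. By (i), assertion (iv) is unaffected if $z$ is replaced by a $\tau$-translate. So when its hypothesis holds we may assume $z\in I_j\times J_j$. Otherwise all conditions on $z$ below are to be ignored.

\emph{The new model.} Choose intervals $A_i=[\theta_i-c_i,\theta_i+c_i]$, $1\leq i\leq l$, which are disjoint modulo $1$. If $j\geq1$, write $z=(w_j^{su_j(y)}(x_j),y)$ and put $z'=(\theta_j+s,y)$. By hypothesis, $z'\notin(A_j+\Z)\times X_j$. The $A_i$ have total length less than $1/4$, so we can place those with $i\neq j$ away from $\theta_j+s+\Z$.

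Let the boxes of $g'$ be small neighbourhoods of the sets $K_i'=A_i\times X_i$. Taking the function $u_i$ of $g'$ equal to a suitable constant on $X_i$ makes $K'_i$ a core. If $Y=\T^1$, add a thin strip carrying a twist whose degree is opposite to that of $\rho$. We make these choices so that $z'$ lies in the gate of $g'$. Fix also a number $\theta_0$ in a gap of $g'$.

\emph{Local charts.} For $\eps>0$ define diffeomorphisms of $Z$ by
\begin{align*}
\Phi^i(x,y)&=\Bigl(\theta_i+\int_{x_i}^x\frac{d\xi}{u_i(y)w_i(\xi)+\eps},\ y\Bigr),\qquad i\geq1,\\
\Phi^0(x,y)&=\Bigl(\theta_0+\frac{x-x_0}{\eps},\ y-\sum_{k\geq1}\rho(x-k\eps)\Bigr).
\end{align*}
Here $x_0$ is the first coordinate of $z$. The map $G_i=(\Phi^i)^{-1}\tau\Phi^i$ is the time-one map of $(u_iw_i+\eps)\partial_x$ for $i\geq1$, and $G_0(x,y)=(x+\eps,y+\rho(x))$. Thus $G_i\to g$ near $I_i\times Y$ as $\eps\to0$, and $G_i=\tau_\eps$ outside the $\eps$-neighbourhood of this strip.

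To the left and to the right of $I_i$ we have $\Phi^i=E_i^-S_\eps$ and $\Phi^i=E_i^+S_\eps$, respectively, with $E_i^\pm\in\Dc$. All of these maps are horizontal shears, except for $E_0^+$. The latter has the form $(t,y)\mapsto(t+\mathrm{const},y-R(t))$, where $R(t)=\sum_{k\in\Z}\rho(\eps(t-k))$ is a circle map of the same degree as $\rho$. By Lemma~\ref{l.group} and the choice of the new twist,
\begin{equation}\label{e.member}
(E_0^+)^{-1}g'\in\Gc\ \text{ if }Y=\T^1,\qquad g'\in\Gc\ \text{ if $Y$ is an interval.}
\end{equation}

\emph{Gluing.} List the intervals from left to right as $I_{i_1},\dots,I_{i_\nu}$. The next one is $I_{i_1}+1$. We give it the index $i_{\nu+1}=*$ and the chart $\Phi^*=g'\Phi^{i_1}\tau^{-1}$. To its left, $\Phi^*=E_*^-S_\eps$ with $E_*^-=g'E_{i_1}^-\tau_{-1/\eps}$.

For $1\leq k\leq\nu$, fix a compact interval $L_k$ in the gap following $I_{i_k}$, disjoint from $L+\Z$. Given $\Uc$, let $\eps$ be small enough for Lemma~\ref{l.plug} to apply on all $L_k$. Apply it on $L_k$ with
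\[
E=(E^+_{i_k})^{-1}E^-_{i_{k+1}}.
\]
This map lies in $\Gc$; for $k=\nu$ this follows from \eqref{e.member}. We obtain $H_k$ and $n_k$ such that, within this gap, $E_{i_k}^+H_k$ equals $\Phi^{i_k}$ to the left of $L_k$ and $\tau^{n_k}\Phi^{i_{k+1}}$ to the right of $L_k$. Define $\Phi$ from left to right by the successive formulas
\[
\Phi^{i_1},\quad E^+_{i_1}H_1,\quad\tau^{n_1}\Phi^{i_2},\quad\tau^{n_1}E^+_{i_2}H_2,\quad\dots,\quad\tau^r\Phi^*,\qquad r=n_1+\dots+n_\nu .
\]
The first and last formulas allow us to extend $\Phi$ smoothly to $Z$ by $\Phi\tau=\tau^rg'\Phi$.

Let $\tilde g$ be the map commuting with $\tau$ which equals $G_i$ near $I_i\times Y$ and $H_k^{-1}\tau H_k$ over the $k$-th gap, away from its ends. As $\Uc$ shrinks and $\eps\to0$ it tends to $g$, so it belongs to $\Dc$. By construction $\Phi\tilde g=\tau\Phi$.

Each formula for $\Phi$ is an end-preserving diffeomorphism of $Z$, and consecutive formulas agree on a vertical strip. Hence $\Phi$ maps every strip $[-T,T]\times Y$ diffeomorphically onto the region between the images of its two sides. The image of $\Phi$ is also $\tau$-invariant, so $\Phi$ is a diffeomorphism of $Z$.

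Letting $\Uc$ shrink and $\eps\to0$, we get sequences satisfying (i) and (iii). Further, $(\Phi^i)^{-1}(\theta_i+s,y)\to(w_i^{su_i(y)}(x_i),y)$, which gives (ii). If $j\geq1$, then $\Phi^j(z)\to z'$. If $j=0$, then the first coordinate of $\Phi^0(z)$ is $\theta_0$. This gives (iv).
\end{proof}

\subsection{Presentations of surface diffeomorphisms}\label{ss.states}
Let $S$ be $\T^2$ or $\A$. Let $\Fc$ be the space of smooth diffeomorphisms of $S$, required to be supported in $\T^1\times[-2,2]$ if $S=\A$. We fix a complete metric for its $C^\infty$ topology.

A \emph{presentation} of $f\in\Fc$ by $g\in\Dc$ consists of the following data.
\begin{itemize}
\item A subsurface $N$ and an integer $m\geq1$, such that $f^m(N)=N$ and the sets $N,\dots,f^{m-1}(N)$ are disjoint. Their union is denoted by $\hat N$. If $S=\T^2$, then $N=\T^2$. If $S=\A$, then $N$ is a closed annulus and $\hat N\subset\T^1\times[-1,1]$.
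\item A smooth covering $\pi:Z\to N$ and integers with $pq'-qp'=\pm1$, such that $\sigma=\tau^pg^q$ generates the deck group and $F=\tau^{p'}g^{q'}$ lifts $f^m|_N$.
\end{itemize}
The orbits of $f^m|_N$ then correspond to the orbits of the group $\langle\tau,g\rangle$. If $g$ is a model, then it has fixed points, so $p\neq0$, and we may assume $p>0$.

\begin{lema}\label{l.transfer}
Let $f$ be presented by a model $g$ through $\pi$, and let $g_n\to g$ in $\Dc$. For large $n$ there are $f_n\to f$ in $\Fc$ and diffeomorphisms $\Theta_n\to\id_Z$ such that $f_n$ is presented by $g_n$ through $\pi\Theta_n^{-1}$, with the same $N$, $m$ and $\hat N$.
\end{lema}

\begin{proof}
Put $\sigma_n=\tau^pg_n^q$ and $F_n=\tau^{p'}g_n^{q'}$. Every power of $g$ changes $x$ by less than $1$. So $\sigma^2$ increases $x$ by more than $1$, and for large $n$ the map $\sigma_n^2$ increases it by more than $1/2$. Thus $\sigma_n$ generates a free and proper action.

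Take $x_*$ in a gap. Then $[x_*,x_*+p]\times Y$ is a fundamental domain for $\sigma$. On it, let $\Theta_n$ interpolate between the identity near the left side and $\sigma_n\sigma^{-1}$ near the right side, using a fixed cut-off function of $x$. Extend $\Theta_n$ by $\Theta_n\sigma=\sigma_n\Theta_n$. Then $\Theta_n\to\id$. For large $n$, it induces a boundary-preserving local diffeomorphism from the compact surface $Z/\sigma$ to $Z/\sigma_n$, which is a covering. Hence $\Theta_n$ is a covering of $Z$. It fixes $\{x_*\}\times Y$ pointwise, so it is a diffeomorphism.

The maps $\Theta_n^{-1}F_n\Theta_n$ commute with $\sigma$ and induce diffeomorphisms $f^m\psi_n$ of $N$, where $\psi_n\to\id_N$. If $N$ has boundary, extend the $\psi_n$ by a continuous extension operator \cite{See} and a cut-off. This gives diffeomorphisms of $S$ tending to the identity, supported in a small neighbourhood of $N$ which misses $\hat N\setminus N$. Put $f_n=f\psi_n$.
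\end{proof}

A \emph{state} is a map $f\in\Fc$, presented by a model, together with sets $P_i=f^{j_i}(\pi(K_i))$, $j_i\in\Z$, called its \emph{pieces}. The sets $\tau^pg^q(K_i)$ being disjoint, $\pi$ is injective on each core and
\begin{equation}\label{e.disjoint}
\text{the sets }f^j(P_i),\quad j\in\Z,\ 1\leq i\leq l,\quad\text{are pairwise disjoint.}
\end{equation}
A sequence of states \emph{approaches} a given state if $f_n\to f$, $\hat N_n\subset\hat N$, and the $i$-th pieces converge to $P_i$ for $i\leq l$. Successive approximations can be combined by a diagonal argument. We will use three basic moves.

\emph{Shrinking.} If $Y$ is an interval, restrict to $\R\times Y'$, where $Y'\subset\inte Y$ is a compact interval containing all $J_i$ in its interior. This keeps $f$, $m$ and the pieces. It replaces $N$ by an essential subannulus of $\inte N$.

\emph{Changing coordinates in the gate.} If $\Psi\in\Dc$ is supported in the gate, then it commutes with $g$. So we may replace $\pi$ by $\pi\Psi$, keeping $f$, $N$ and the pieces.

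\emph{Renormalising.} Apply Proposition~\ref{p.ren} and then Lemma~\ref{l.transfer}. By (i), $f_n$ is presented by the model $g'$ through $\pi\Theta_n^{-1}\Phi_n^{-1}$. By (ii), for suitable exponents $j_i$ the resulting states approach the original one.

\section{Classification of minimal sets}\label{s.class}

\subsection{Restrictions on the profile}
In view of the theorem of J\"ager, Kwakkel and Passeggi, the implication (a)$\Rightarrow$(c) of Theorem~\ref{t.main} follows from Lemmas~\ref{l.annuli} and~\ref{l.disks}. In both, $\M$ is a minimal set of a torus homeomorphism $f$.

\begin{lema}\label{l.annuli}
We have $\Ap\leq2$. If $f$ is homotopic to the identity or to a Dehn twist, then $\Ap\leq1$.
\end{lema}

\begin{proof}
Suppose that a component $A$ of $\M^c$ is a periodic essential annulus. By minimality, $\M$ is the orbit of $\partial A$, so it has finitely many components. The core curves of any $n\geq2$ annular components cut the torus into $n$ regions, each of which meets $\M$. Hence there are only finitely many annular components $A_1,\dots,A_n$.

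The complement of their union consists of $n$ continua, each a decreasing intersection of closed annuli. These continua alternate cyclically with the $A_i$. All of them meet $\M$, so $f$ permutes them transitively. Each is adjacent to at most two annuli, and therefore $\Ap\leq2$.

In the two homotopy classes of the statement, $f$ preserves the orientation of $\T^2$ and the oriented homotopy class of the core curves. The bijection which assigns to each $A_i$ the continuum on its left is then $f$-equivariant, so the $A_i$ form a single orbit.
\end{proof}

For type 3 we use the following result.

\begin{teor}[{\cite[Theorem 1.1]{MN}}]\label{t.MN}
Let a continuum with more than one point be a minimal set of an orientation-preserving homeomorphism of the sphere. Then exactly two of its complementary domains are invariant, and all others are wandering.
\end{teor}

\begin{lema}\label{l.disks}
If $\M$ is of type 3, then $\Bp\leq1$.
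\end{lema}

\begin{proof}
Suppose that there is a periodic disk. Then $\M$ is the orbit of its boundary, so it consists of finitely many non-degenerate continua, permuted cyclically. Let $C$ be one of them, and take an even $n>0$ with $f^n(C)=C$. As $C$ is connected, it is minimal for $f^n$. Since $C$ misses a doubly essential domain, its preimage in $\R^2$ is the disjoint union of the integer translates of a continuum $\tilde C$, which projects homeomorphically to $C$. Let $G$ be the lift of $f^n$ which preserves $\tilde C$. By Theorem~\ref{t.MN}, applied on $\R^2\cup\{\infty\}$, exactly one bounded component of $\R^2\setminus\tilde C$ is $G$-periodic.

Every orbit of periodic disks of $\M^c$ contains a disk $U$ with $\partial U\subset C$. It has a lift $\tilde U$ with $\partial\tilde U\subset\tilde C$, and this lift is a bounded component of $\R^2\setminus\tilde C$. For some $k\geq1$ and $v\in\Z^2$ we have $G^k(\tilde U)=\tilde U+v$. The boundary of this set lies in $\tilde C\cap(\tilde C+v)$, so $v=0$. Thus $\tilde U$ is the unique bounded periodic component.
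\end{proof}

\subsection{Approximation of states}
We need four operations on states. The \emph{size} of a closed disk in $S$ is the diameter of its lifts to $\R^2$.

\begin{lema}\label{l.add}
Every state is approached by states with one additional piece, which is a disk. If $S=\T^2$, the new piece may instead be taken to be an essential annulus.
\end{lema}

\begin{proof}
Add a box over an interval in a gap, with $u_{l+1}=u/n$ for a fixed $u$, and apply Lemma~\ref{l.transfer}. For an annulus take $u=1$. The new piece is then essential, because the covering $\pi$ is injective on fundamental groups.
\end{proof}

\begin{lema}\label{l.stretch}
Consider a state with $m=1$, in which $N$ is $\T^2$ or an essential annulus in $\A$. Suppose that $P_i$ is a disk, and let $R>0$. There are states with $f_n\to f$ and the same $N$, in which the $i$-th piece is a disk of size greater than $R$ containing a disk that converges to $P_i$. The other pieces converge to the given ones.
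\end{lema}

\begin{proof}
Replacing $\pi$ by $f^{j_i}\pi$, we may assume $P_i=\pi(K_i)$. Take $y_*$ slightly above the arc $J_i$, so that $z_*=(x_i,y_*)$ lies in the gate. Modulo $\tau$, the component of the gate containing $z_*$ contains a simple closed curve which is essential in $Z/\tau$. Indeed, if $Y=\T^1$, take a vertical circle over an adjacent gap. Otherwise take a horizontal circle near $\partial Y$. After an isotopy in this component, the curve passes through $z_*$.

Choose a vector field on $Z/\tau$, compactly supported in the gate, with this curve as a periodic orbit. Its flow, lifted to the universal cover, fixes the lifts of $K_i$ and carries each lift of $z_*$ to infinity. By the assumption on $N$, the lift of $\pi$ to the universal covers is a proper map to $\R^2$. Let $\Psi\in\Dc$ be the lifted flow at a large time, and let $\gamma$ be the vertical segment going up from $K_i$ to $z_*$. Then the lifts of the path $\pi\Psi(\gamma)$ have diameter greater than $R$. Replace $\pi$ by $\pi\Psi$.

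Let $u_*\geq0$ be smooth and positive exactly on a short open arc, which misses $X_i$ and contains both $y_*$ and the upper endpoint of $J_i$. Replace $u_i$ by $u_i+u_*/n$, and prolong $X_i$ up to $y_*$. This gives models $g_n\to g$ whose $i$-th core contains $K_i\cup\gamma$. Now apply Lemma~\ref{l.transfer}.
\end{proof}

\begin{lema}\label{l.cell}
Let $S=\A$. For every state there are a state with the same map and the same pieces, and a finite disjoint union $\Omega$ of closed disks, such that the new set $\hat N'$ satisfies $\hat N'\subset\Omega\subset\hat N$.
\end{lema}

\begin{proof}
Take $x_*$ in a gap. Choose a closed rectangle $\Delta_0=I\times Y'$ whose interior contains one translate of each box, and a closed disk $\Delta\subset(x_*,x_*+1)\times\inte Y$ with $\Delta_0\subset\inte\Delta$. Join the right side of $\Delta_0$ to its left side by a band in $\inte\Delta$ passing below $\Delta_0$. This gives an annulus $A$ and a smooth covering $\iota:\R\times Y'\to A$, with deck group $\langle\tau\rangle$, which is the identity on $\Delta_0$. As $g$ is the identity on the band, $g\iota=\iota g$.

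The disks $\tau^k\Delta$ are disjoint and $g$-invariant. So they project to $p$ disjoint closed disks in $N$. These are permuted cyclically by $f^m$, because $p$ and $p'$ are coprime. Let $\Omega$ be their $f$-orbit. Since $F^p\sigma^{-p'}=g^{\pm1}$, the map $f$ is presented by $g$ through $\pi\iota$, with $N'=\pi(A)$ and $m'=pm$. Finally, $\pi\iota(K_i)$ is an iterate of $\pi(K_i)$, so we can keep the pieces.
\end{proof}

The last operation is the one that produces minimality.

\begin{lema}\label{l.hit}
Suppose that an open set $B\subset S$ meets $\hat N\setminus\bigcup_{i,j}f^j(\inte P_i)$. Then the state is approached by states with $\hat N_n\subset\bigcup_{j\in\Z}f_n^j(B)$.
\end{lema}

\begin{proof}
If $B'$ has compact closure in $f^j(B)$, then $B'\subset f_n^j(B)$ for $f_n$ close to $f$. So we may assume that $\pi(z)\in B$ for a point $z$ which lies in none of the sets $\tau^pg^q(\inte K_i)$.

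We first reduce to the case where $z$ is in the gate. If $z$ is not in the interior of a box, it is in the closure of the gate, and we move it slightly. In the interior of a box, the sets $\tau^pg^q(K_i)$ form a locally finite family of disjoint compact subsurfaces. So there we can move $z$ slightly to satisfy the hypothesis of Proposition~\ref{p.ren}(iv). After renormalising, $\Phi_n(z)$ is in the new gate. Its image $\pi\Theta_n^{-1}(z)$ under the new covering lies in $B$ for large $n$. This completes the reduction.

Let $V$ be a small open disk around $z$ in the gate, with $\pi(\overline V)\subset B$. The component of the gate containing $V$ contains $L\times\inte Y$ for some compact interval $L$ in a gap. If $Y$ is an interval, choose $Y'$ as in the shrinking move. Otherwise put $Y'=Y$. Take two disjoint compact vertical arcs in $\inte L\times\inte Y$ whose projections cover $Y'$. In a connected surface, two disjoint arcs can be moved into any disk by a compactly supported isotopy. So some $\Psi\in\Dc$, supported in the gate, maps both arcs into $\bigcup_k\tau^kV$. Replace $\pi$ by $\pi\Psi$ and $V$ by $\Psi^{-1}(V)$, and shrink $Y$ to $Y'$. Now there is $d>0$ such that, for every $y\in Y$, the set $\bigcup_k\tau^kV$ contains a subsegment of $L\times\{y\}$ of length $d$.

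Renormalise with this $L$. By Proposition~\ref{p.ren}(i), every $g_n$-orbit runs from the left end of $Z$ to the right end. The map $g$ is the identity near $L\times Y$ and preserves each side of it, and $g_n\to g$. So for large $n$ every orbit enters $L\times Y$ within $d/2$ of its left side. It then crosses this strip horizontally, in steps of length $\eps_n<d/2$. Hence every orbit of $\langle\tau,g_n\rangle$ meets $V$. Since $\pi\Theta_n^{-1}(V)\subset B$ for large $n$, every $f_n$-orbit in $\hat N_n$ meets $B$.
\end{proof}

Except in Lemma~\ref{l.cell}, these operations keep $m$, and they either keep $N$ or replace it by an essential subannulus.

\subsection{Minimal sets with prescribed wandering domains}

\begin{prop}\label{p.limit}
Let $\mathsf a,\mathsf b,\mathsf u\in\Nbar$ be not all zero. In each of the following cases there are $f\in\Fc$, a compact invariant set $N_\infty$ and a minimal set $\M\subset N_\infty$ with this property: $N_\infty\setminus\M$ is a union of wandering components of $S\setminus\M$, forming $\mathsf a$ orbits of essential annuli, $\mathsf b$ orbits of bounded disks and $\mathsf u$ orbits of unbounded disks.
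\begin{itemize}
\item[(A)] $S=N_\infty=\T^2$, and $f$ is homotopic to $(x,y)\mapsto(x,y+kx)$ for a prescribed $k\in\Z$.
\item[(B)] $S=\A$, $\mathsf a=0$, and $\A\setminus N_\infty$ consists of two invariant open annuli, one at each end.
\item[(C)] $S=\A$, $\mathsf a=\mathsf u=0$, and $\A\setminus N_\infty$ is connected.
\end{itemize}
\end{prop}

\begin{proof}
Label the positive integers $i\leq\mathsf a+\mathsf b+\mathsf u$ as \emph{annular}, \emph{bounded} or \emph{unbounded}, using these labels $\mathsf a$, $\mathsf b$ and $\mathsf u$ times. The $i$-th piece will be an essential annulus if $i$ is annular, and a disk otherwise. When a piece with a bounded label is created, we fix a bounded disk $O_i$ containing it. Enumerate the pairs $(C_n,B_n)$, $n\geq1$, consisting of a closed ball $C_n$ contained in an open ball $B_n$, both with rational centre and radius.

Start with a model $g$ with one core, and let $\pi$ be the projection to $N=Z/\tau$. In case (A), take $Y=\T^1$ and $\rho$ of degree $k$. Otherwise take $Y=[-1,1]$. Let $f_0$ be the map induced by $g$, extended by the identity if $S=\A$. Let $\Vc_0\subset\Fc$ be an open neighbourhood of $f_0$ contained in its homotopy class.

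At stage $n\geq1$ we modify the current state as follows.
\begin{enumerate}
\item If $n\geq2$ is labelled, add the $n$-th piece by Lemma~\ref{l.add}.
\item For each unbounded $i\leq n$, give $P_i$ size greater than $n$ by Lemma~\ref{l.stretch}.
\item In case (B), shrink. In case (C), apply Lemma~\ref{l.cell}.
\item If $C_n\cap\hat N\not\subset\bigcup_{i,j}f^j(\inte P_i)$, apply Lemma~\ref{l.hit} to $B_n$.
\end{enumerate}
We take all approximations so close that the map stays in $\Vc_{n-1}$, the inclusions $P_i\subset O_i$ and the size bounds persist, and $\inte P_i$ still contains the compact set $D_i^{n-1}$ chosen at the previous stage, if there is one. Denote the resulting map and invariant set by $f_n$ and $\hat N_n$.

By removing a thin collar from $P_i$, choose a closed disk or closed essential annulus $D_i^n\subset\inte P_i$ with $D_i^{n-1}\subset\inte D_i^n$. If the collars are thin enough, then $D_i^n$ has size greater than $n$ for unbounded $i$, and $f=f_n$ satisfies one of the inclusions
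\begin{align}
C_n\cap\hat N_n&\subset\bigcup_{i,j}f^j(\inte D_i^n),\label{e.alt1}\\
\hat N_n&\subset\bigcup_jf^j(B_n).\label{e.alt2}
\end{align}
By \eqref{e.disjoint}, it also satisfies:
\begin{equation}\label{e.free}
\text{the sets }f^j(D_i^n),\ |j|\leq n,\text{ are pairwise disjoint as $(i,j)$ varies.}
\end{equation}
By compactness, each of these conditions on $f$ is open. Choose an open neighbourhood $\Vc_n$ of $f_n$, of diameter less than $1/n$ and with closure in $\Vc_{n-1}$, on which \eqref{e.free} and one of \eqref{e.alt1}, \eqref{e.alt2} hold. This completes stage $n$.

The maps $f_n$ converge to some $f\in\bigcap_n\Vc_n$. The compact sets $\hat N_n$ decrease and are $f_n$-invariant, so $N_\infty=\bigcap_n\hat N_n$ is $f$-invariant. By step (3), its complement has the form stated in (B) or (C). In case (B), each of the two components is an increasing union of annuli. In case (C), the complement is an increasing union of connected sets.

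Put $W_i=\bigcup_nD_i^n\subset N_\infty$. According to the label of $i$, this open set is an essential annulus, a disk contained in $O_i$, or an unbounded disk. By \eqref{e.free}, the sets $f^j(W_i)$ are pairwise disjoint. Let
\[
\M=N_\infty\setminus\bigcup_{i,j}f^j(W_i).
\]
This set is compact and invariant. It is non-empty, since it contains the recurrent points of $N_\infty$. Its complement is the disjoint union of the open sets $S\setminus N_\infty$ and $f^j(W_i)$, so the sets $f^j(W_i)$ are components of $S\setminus\M$.

It remains to show that $\M$ is minimal. Let $z\in\M$, and let $O$ be a neighbourhood of $z$. Choose $n$ with $z\in C_n\subset B_n\subset O$. The point $z$ shows that \eqref{e.alt1} fails, so \eqref{e.alt2} holds. Thus every orbit in $\M$ meets $O$.
\end{proof}

We now prove (c)$\Rightarrow$(b), keeping track of homotopy classes. Linear conjugacies preserve profiles, so case (A) covers the identity and all Dehn twists.

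\subsection{Minimal sets of type 1}
Row 1a is case (A) with $\mathsf a=0$.

For row 1b we exchange the roles of the map and of a deck transformation. Such changes of basis in a $\Z^3$-action were used by Kwapisz \cite{Kwa}. Take $f$ and $\M$ from case (A), with $k=0$ and $(\mathsf a,\mathsf b,\mathsf u)=(\Up,\Bw,\Uw)$. After a linear conjugacy, the annuli have homotopy type $(0,1)$. Let $T_1,T_2$ be the unit translations of $\R^2$, and choose a lift $F$ of $f$ which increases the second coordinate of every point by at least $1$. The group $\Gamma=\langle T_1,F\rangle\cong\Z^2$ acts freely, properly and cocompactly, so $\R^2/\Gamma$ is diffeomorphic to $\T^2$. The map $T_2$ commutes with $\Gamma$, so it induces a smooth diffeomorphism $f'$ of this torus which is homotopic to the identity.

The preimage $\tilde\M\subset\R^2$ of $\M$ is minimal under $G=\langle T_1,T_2,F\rangle\cong\Z^3$. Hence $\M'=\tilde\M/\Gamma$ is a minimal set of $f'$. The $f'$-orbits of its complementary components correspond to the $G$-orbits of components of $\R^2\setminus\tilde\M$, and thus to the $f$-orbits of components of $\M^c$.

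All components of $\M^c$ are wandering. So the stabiliser in $G$ of a lifted disk is trivial, and that of a lifted annulus is $\langle T_2\rangle$. All these lifts are simply connected and project injectively to $\R^2/\Gamma$. The lifted disks give wandering disks, which are bounded exactly when the original ones are. The lifted annuli give invariant unbounded disks. Thus $\M'$ has the required profile.

\subsection{Minimal sets of type 2}
Row 2c is case (A) with $\mathsf a\geq1$.

For rows 2a and 2b, take $f_0$ and $\M_0$ from case (B) with $(\mathsf b,\mathsf u)=(\Bw,\Uw)$. If both numbers vanish, take instead $f_0(x,y)=(x+\alpha(y),y)$ and $\M_0=\T^1\times\{0\}$, where $\alpha$ is smooth with compact support and $\alpha(0)$ is irrational. Identify $\A$ with $\T^1\times(0,\frac12)\subset\T^2$, and extend $f_0$ by the identity.

Let $\varphi$ be a diffeomorphism supported in $\T^1\times(\frac12,1)$ and homotopic to $(x,y)\mapsto(x+ky,y)$, for any $k\in\Z$. Then $\M_0$ is minimal for $\varphi f_0$. The two annuli at the ends of $\A$ lie in a single invariant annular component of $\T^2\setminus\M_0$. This realises row 2a.

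Now let $\varphi(x,y)=(x,-y)$. Then $(\varphi f_0)^2=f_0$ on $\A$, so $\M_0\cup\varphi(\M_0)$ is minimal for $\varphi f_0$. Its complement has two annular components. They contain the circles $y=0$ and $y=\frac12$, respectively, so both are invariant. The numbers of orbits of disks are unchanged. This realises row 2b.

\subsection{Minimal sets of type 3}
Fix two disjoint smooth closed disks $\Delta,\Delta'\subset\T^2$. By isotopy extension, every homotopy class of homeomorphisms contains a smooth diffeomorphism $\varphi$ which exchanges them and satisfies $\varphi^2=\id$ on $\Delta$. Identify $\A$ with a round annulus in $\inte\Delta$.

If $\Bp=1$, take $f_0$ and $\M_0$ as in the previous subsection, with $\mathsf u=0$. If $\Bp=0$ and $\Bw\geq1$, take them from case (C). If $\Bp=\Bw=0$, take the identity and a point. Extend $f_0$ by the identity. Then $\M_0\cup\varphi(\M_0)$ is minimal for $\varphi f_0$. Its complement consists of one doubly essential domain, $\Bw$ orbits of wandering bounded disks and, in the first case only, one orbit of periodic disks, coming from the inner end of $\A$. So row 3 is realised in every homotopy class.

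As (b)$\Rightarrow$(a) is trivial, Theorem~\ref{t.main} is proved.\qed

\section{Special Cases and Applications}\label{s.special}

\subsection{Homeomorphisms homotopic to a Dehn twist}
Let $f$ be homotopic to $(x,y)\mapsto(x+ky,y)$, with $k\neq0$. A lift $\hat f$ of $f$ to $\A$ commutes with $T(x,y)=(x,y+1)$. Its \emph{vertical rotation set} $\rho_V(\hat f)$ is the set of limits of
\[
\frac{\mathrm{pr}_2(\hat f^{n_i}(z_i))-\mathrm{pr}_2(z_i)}{n_i},\qquad z_i\in\A,\quad n_i\to\infty .
\]
It is a non-empty compact interval. We need two known facts.

\begin{teor}\label{t.known}
\textup{(a) (\cite{Do,AZ}; see also the introduction of \cite{AGT})} For every $\alpha\in\inte\rho_V(\hat f)$ there is a non-empty compact $f$-invariant set all of whose points have vertical rotation number $\alpha$.

\textup{(b) (\cite{AGT})} If $\rho_V(\hat f)=\{0\}$, then all orbits of $\hat f$ are bounded.
\end{teor}

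\begin{prop}\label{p.dehn}
Suppose that $f$ has a minimal set $\M$ of type 1. Then $\rho_V(\hat f)$ is a single irrational number, and every component of $\M^c$ is wandering.
\end{prop}

\begin{proof}
Suppose first that $\rho_V(\hat f)$ has interior. Applying Theorem~\ref{t.known}(a) to two irrational numbers, we find a minimal set $\M'\neq\M$ with irrational vertical rotation number. By recurrence, it meets a periodic disk $U$ of $\M^c$. Let $\hat U\subset\A$ be a lift of $U$, and take $q\geq1$ and $p$ with $\hat f^q(\hat U)=T^p(\hat U)$. The set $\M'\cap U$ is compact, because $\partial U\subset\M$. Its lift to $\hat U$ is compact and invariant under $T^{-p}\hat f^q$. So its rotation number is $p/q$, a contradiction.

Suppose next that $\rho_V(\hat f)=\{p/q\}$. By Theorem~\ref{t.known}(b), all orbits of $h=T^{-p}\hat f^q$ are bounded. So the preimage $\hat\M\subset\A$ of $\M$ contains a compact minimal set $M_0$ of $h$. By minimality of $\M$, the sets $T^j\hat f^i(M_0)$, with $0\leq i<q$ and $j\in\Z$, cover $\hat\M$. They form a locally finite family with uniformly bounded diameters. Any two of them are equal or disjoint, since they are minimal for $h$.

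Let $X_+$ be the union of those that meet $\{y\geq0\}$, and $X_-$ the union of the others. For large $R$, the closed sets $X_+\cup\{y\geq R\}$ and $X_-\cup\{y\leq-R\}$ are disjoint. Take a smooth function equal to $1$ on the first and to $-1$ on the second. A regular level in between is a compact one-dimensional manifold which separates the ends of $\A$, so it contains an essential circle. This circle projects to a non-contractible loop in $\M^c$, which is impossible in type 1.

Thus $\rho_V(\hat f)$ is a single irrational number. Suppose finally that a disk $U$ of $\M^c$ is periodic, and let $\tilde U\subset\R^2$ be a lift. Some lift $F$ of an iterate $f^q$ preserves $\tilde U$. Its vertical rotation set is a single number $\alpha\neq0$. Choose a path $\gamma(t)=(x(t),y(t))$ in $\tilde U$, defined for all $t\in\R$, with $\gamma(t+1)=F(\gamma(t))$. The vertical displacement averages converge uniformly, so $y(t)/t\to\alpha$ as $t\to\pm\infty$. Moreover,
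\[
x(t+1)-x(t)=qk\,y(t)+O(1).
\]
Assume that $k\alpha>0$, the other case being symmetric. Then $x(t)\to+\infty$ as $t\to\pm\infty$, so $\gamma$ has a leftmost point $z$.

Consider the half of $\gamma$ which goes from $z$ to $y=+\infty$, and the half of $\gamma+(0,1)$ which goes from $z+(0,1)$ to $y=-\infty$. On the first, $y$ is bounded below, and on the second it is bounded above. For large $R$, stop them when they first reach $y=R$ and $y=-R$, respectively. They then lie in a rectangle whose left side contains $z$ and $z+(0,1)$. The first joins the lower of these points to the top side, and the second joins the upper one to the bottom side. So they intersect. Hence $\tilde U$ meets $\tilde U+(0,1)$, which is impossible for a lift of a disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.classes}]
Lemma~\ref{l.annuli} excludes row 2b in (i) and (ii). Proposition~\ref{p.dehn} excludes row 1b in (ii). In (iii), every minimal set is of type 3 by \cite[Corollary 2]{JKP}. All remaining profiles were realised smoothly, in the required classes, in Section~\ref{s.class}.
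\end{proof}

\subsection{Lakes of Wada}

\begin{proof}[Proof of Corollary~\ref{c.wada}]
Take $f$ and $\M$ from Proposition~\ref{p.limit}(B), with $\mathsf b=0$ and $\mathsf u=1$. As $f$ has compact support, it extends smoothly to the sphere obtained by adding the two ends of $\A$. The complement of $\M$ then consists of two invariant disks $U_\pm$ and infinitely many wandering disks. By minimality, $\partial U_+=\partial U_-=\M$. In particular, $\M$ is a continuum.

Let $W$ be one of the wandering disks. Its closure separates the ends of $\A$. Otherwise $\overline W$ would miss a line joining the ends and vertical near them, and the lifts of $W$ would be bounded. So $U_+$ and $U_-$ lie in different components of the complement of $\overline W$. Every ball centred on $\M$ meets both $U_+$ and $U_-$, and therefore meets $\overline W$. Thus $\M\subset\overline W$, and $\partial W=\M$.
\end{proof}

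\section{Remarks and Problems}\label{s.problems}

A profile counts orbits of components, but does not record their periods. Including the periods would describe completely the permutation that $f$ induces on the components.

\begin{problem}[Periods]
Which periods can the unbounded disks in row \textup{1b} have?
\end{problem}

Theorem~\ref{t.main} applies to all torus homeomorphisms. Theorem~\ref{t.classes} leaves out the non-trivial classes of finite order and the negatives of Dehn twists.

\begin{problem}[Other homotopy classes]
Determine the profiles that occur in each of these remaining classes.
\end{problem}

Our construction gives no control of rotation vectors, and we have not addressed \cite[Problem 1(ii)]{JKP} on rational pseudo-rotations. It also relies on maps which are the identity on open sets, so it does not apply in the analytic category.

\begin{problem}[Analytic examples]
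Is every profile in Theorem~\ref{t.main} realised by a real-analytic diffeomorphism?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AZ} S.~Addas-Zanata. Some extensions of the Poincar\'e--Birkhoff theorem to the cylinder and a remark on mappings of the torus homotopic to Dehn twists. \emph{Nonlinearity}, 18:2243--2260, 2005.

\bibitem{AGT} S.~Addas-Zanata, F.~A.~Tal and B.~A.~Garcia. Dynamics of homeomorphisms of the torus homotopic to Dehn twists. \emph{Ergodic Theory Dynam. Systems}, 34:409--422, 2014.

\bibitem{AK} D.~V.~Anosov and A.~B.~Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. \emph{Trans. Moscow Math. Soc.}, 23:1--35, 1970.

\bibitem{BGH} P.~Berger, N.~Gourmelon and M.~Helfter. Every diffeomorphism is a total renormalization of a close to identity map. \emph{Invent. Math.}, 239, 2025. arXiv:2210.09064.

\bibitem{BNW} A.~Bi\'s, H.~Nakayama and P.~Walczak. Locally connected exceptional minimal sets of surface homeomorphisms. \emph{Ann. Inst. Fourier}, 54:711--731, 2004.

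\bibitem{BGLT} C.~Bonatti, J.-M.~Gambaudo, J.-M.~Lion and C.~Tresser. Wandering domains for infinitely renormalizable diffeomorphisms of the disk. \emph{Proc. Amer. Math. Soc.}, 122:1273--1278, 1994.

\bibitem{Do} H.~E.~Doeff. Rotation measures for homeomorphisms of the torus homotopic to a Dehn twist. \emph{Ergodic Theory Dynam. Systems}, 17:575--591, 1997.

\bibitem{JKP} T.~J\"ager, F.~Kwakkel and A.~Passeggi. A classification of minimal sets of torus homeomorphisms. \emph{Math. Z.}, 274:405--426, 2013. arXiv:1109.3919.

\bibitem{KLT} A.~Koropecki, P.~Le~Calvez and F.~A.~Tal. A triple boundary lemma for surface homeomorphisms. \emph{Proc. Amer. Math. Soc.}, 147, 2019. arXiv:1711.00920.

\bibitem{Kw} F.~Kwakkel. Minimal sets of non-resonant torus homeomorphisms. \emph{Fund. Math.}, 211:41--76, 2011.

\bibitem{Kwa} J.~Kwapisz. A priori degeneracy of one-dimensional rotation sets for periodic point free torus maps. \emph{Trans. Amer. Math. Soc.}, 354:2865--2895, 2002.

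\bibitem{Liu} X.-C.~Liu. Minimal sets for torus homeomorphisms with an irrational circle factor. Preprint, 2026. arXiv:2609.23972.

\bibitem{MN} S.~Matsumoto and H.~Nakayama. Continua as minimal sets of homeomorphisms of $S^2$. \emph{Enseign. Math.}, 57:373--392, 2011.

\bibitem{McS} P.~McSwiggen. Diffeomorphisms of the torus with wandering domains. \emph{Proc. Amer. Math. Soc.}, 117:1175--1186, 1993.

\bibitem{PX} A.~Passeggi and J.~Xavier. A classification of minimal sets for surface homeomorphisms. \emph{Math. Z.}, 278, 2014. arXiv:1208.1650.

\bibitem{See} R.~T.~Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.}, 15:625--626, 1964.

\end{thebibliography}

\end{document}
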